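\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\up}[1]{{\uparrow}^{#1}}
\newcommand{\dn}[1]{{\downarrow}_{#1}}
\newcommand{\Dsp}[1]{D\langle #1\rangle}

\begin{document}

\title[Imprimitive Modules in Arbitrary Characteristic]{The Imprimitive
Irreducible Modules of the Symmetric and Alternating Groups and Their Double
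Covers in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge5$. Over an algebraically closed field of any characteristic, we
classify the irreducible modules of the symmetric and alternating groups of
degree $n$ and of their double covers which are induced from proper subgroups,
and we find all their minimal block stabilizers. The classification was known
in characteristic zero. In positive characteristic it was left open by Hiss,
Husen and Magaard. The monomial modules are obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Aschbacher's theorem \cite{Asch} sorts the maximal subgroups of a finite
classical group into eight geometric families and one further family of
absolutely irreducible, almost quasisimple groups. To decide whether a member of
the last family is maximal, one must know, among other things, whether it
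preserves a direct sum decomposition of the natural module. This leads to the
following notion. An irreducible $FG$-module $V$ is \emph{imprimitive} if
$V\cong W\up{G}$ for a module $W$ of a proper subgroup $H$, and \emph{primitive}
otherwise. The subgroup $H$ is a \emph{block stabilizer} of $V$. For the
application to finite classical groups, the field $F$ has positive
characteristic.

In characteristic zero, the imprimitive irreducible modules of $\Sy_n$ and
$\Al_n$ were found by Djokovi\'c and Malzan \cite{DM1,DM2}, and those of the
Schur covers by Nett and Noeske \cite{NN}. In their study of all quasisimple
groups, Hiss, Husen and Magaard \cite[Chapter~4]{HHM} treat the alternating
groups of small degree and their covers in every characteristic. For larger
degrees they restrict the transitive block stabilizers, and they record that the
classification in positive characteristic is open \cite[Chapter~1]{HHM}. We
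solve this problem here, for the symmetric as well as the alternating groups and
for faithful as well as non-faithful modules.

Throughout, $n\ge5$ and $F$ is algebraically closed of characteristic $p\ge0$.
Congruence modulo $0$ means equality, so that $0$ divides no positive integer.
Let $\theta\colon\tS_n\to\Sy_n$ be the double cover in which transpositions lift
to elements of order four, let $z$ generate its kernel, and put
$\tA_n=\theta^{-1}(\Al_n)$. A module on which $z$ acts as $-1\neq1$ is a
\emph{spin module}. The other irreducible modules are those of $\Sy_n$ or
$\Al_n$. Multiplying the odd elements by $\sqrt{-1}$ turns spin modules of
$\tS_n$ into spin modules of the second double cover, so the latter needs no
separate treatment. The exceptional covers of $\Al_6$ and $\Al_7$ are dealt with
in \cite{HHM}.

The irreducible $F\Sy_k$-modules $D^\mu$ are labelled by the $p$-regular
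partitions of $k$. We call $\mu$ \emph{splitting} if $D^\mu\dn{\Al_k}$ is
reducible. Write $\mu=(l_1^{a_1},\dots,l_s^{a_s})$ with $l_1>\dots>l_s>0$. Then
$\mu$ is a \emph{Jantzen--Seitz partition} if
\[
 l_r-l_{r+1}+a_r+a_{r+1}\equiv0 \pmod p\qquad(1\le r<s).
\]

For $p\ne2$, the irreducible spin supermodules $\Dsp\mu$ of $\tS_k$ are labelled
by the \emph{restricted $p$-strict} partitions $\mu=(\mu_1,\dots,\mu_h)$ of $k$.
This means that only multiples of $p$ are repeated, and that
$\mu_r-\mu_{r+1}\le p$ for $1\le r\le h$, with strict inequality if
$p\mid\mu_r$. For $p=0$ it just means that $\mu$ is strict. We call $\mu$
\emph{even} or \emph{odd} according to the parity of $k$ minus the number of
parts not divisible by $p$. We call it a \emph{$p$-staircase} if $\mu_h=1$ and
\[
 (\mu_r-\mu_{r+1}-1)(\mu_r+\mu_{r+1})\equiv0\pmod p\qquad(1\le r<h).
\]

For $n=2m$ put $\tS_{n:2}=\theta^{-1}(\Sy_m\wr\Sy_2)$ and
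$\tA_{n:2}=\tS_{n:2}\cap\tA_n$. Let $S$ be the submodule of the permutation
module $F^n$ consisting of the vectors with coordinate sum zero.

Following \cite{NN}, we state the results in terms of \emph{minimal triples}
$(H,W,V)$. Here $H$ is a proper subgroup of $G$, the $FH$-module $W$ is
irreducible and primitive, and $V=W\up G$ is irreducible. Every other way of
inducing an irreducible module arises from a minimal triple by passing to an
intermediate subgroup. Triples are listed up to conjugacy.

\begin{theorem}\label{thm:S}
The minimal triples $(H,W,V)$ of $\tS_n$ are the following.
\begin{itemize}
\item[(i)] $H=\tA_n$, and $W$ is an irreducible module which is not isomorphic
to its $\tS_n$-conjugate and is not one of the modules $V$ in lines $2$, $3$,
$6$ of Table~\ref{tab}.
\item[(ii)] $p\neq2$, $p\nmid n-1$, $H=\tS_{n-1}$, and $W$ is either
constituent of $\Dsp\mu$ for an odd $p$-staircase $\mu$ of $n-1$.
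\item[(iii)] The triples in lines $7$--$11$ of Table~\ref{tab}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:A}
The minimal triples $(H,W,V)$ of $\tA_n$ are the following.
\begin{itemize}
\item[(i)] $p\nmid n-1$, $H=\tA_{n-1}$, and $W$ is either constituent of
$D^\mu\dn H$ for a splitting Jantzen--Seitz partition $\mu$ of $n-1$.
\item[(ii)] $p\neq2$, $p\nmid n-1$, $H=\tA_{n-1}$, and $W$ is either
constituent of $\Dsp\mu\dn H$ for an even $p$-staircase $\mu$ of $n-1$.
\item[(iii)] $n=2m$, $p\nmid n$, $H=\tA_{n:2}$, and $W$ is either of the two
linear characters of $\theta(H)$ which restrict to $(x,y)\mapsto\sgn(x)$ on
$(\Sy_m\times\Sy_m)\cap\Al_n$. Here $V\cong\Lambda^{m-1}S$.
\item[(iv)] The triples in lines $1$--$6$ of Table~\ref{tab}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{rlllrl}
\hline
 & $G$ & $H$ & $W$ & $\dim V$ & condition\\ \hline
1 & $\tA_5$ & $5{:}4$ & linear of order 4 & 6 & $p\ne2,5$\\
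2 & $\tA_6$ & $3^2{:}8$ & linear of order 8 & 10 & $p\ne2,3$\\
3 & $\Al_8$ & $2^3{:}L_3(2)$ & of dimension 3 & 45 & $p\ne2$\\
4 & $\Al_8$ & $2^4{:}(3\times\Sy_3)$ & linear of order 6 & 70 & $p\ne2,3$\\
5 & $\Al_9$ & $L_2(8){:}3$ & linear of order 3 & 120 & $p\ne2,3,7$\\
6 & $\tA_9$ & $2\times L_2(8){:}3$ & linear of order 6 & 120 & $p\ne2,3,7$\\ \hline
7 & $\Sy_5$ & $5{:}4$ & linear of order 4 & 6 & $p\ne2,5$\\
8 & $\tS_5$ & $5{:}8$ & linear of order 8 & 6 & $p\ne2,5$\\
9 & $\tS_6$ & $3^2{:}8$ & linear of order 8 & 20 & $p\ne2,3$\\
10 & $\Sy_8$ & $2^3{:}L_3(2)$ & of dimension 3 & 90 & $p\ne2,7$\\
11 & $\tS_9$ & $2\times L_2(8){:}3$ & linear of order 6 & 240 & $p\ne2,3,7$\\ \hline
\end{tabular}
\medskip
\caption{The exceptional triples. Non-spin modules are listed for $\Sy_n$ or
$\Al_n$. In lines 2 and 9, $H=\tA_{6:2}$. In line 4, $H$ is either subgroup of
this shape of index two in $\theta(\tA_{8:2})$. In lines 3, 5 and 6 both classes
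of subgroups occur.}\label{tab}
\end{table}

In particular, for $n\ge10$ every block stabilizer is a maximal subgroup. For
$p=0$, the splitting Jantzen--Seitz partitions are the squares and the
$p$-staircases are the partitions $(m,m-1,\dots,1)$, so we recover the known
classification. (The spin characters of degree $6$ in lines 1 and 8 are missing
from the arXiv version of \cite{NN}.) For $p>0$ there are many more examples
than reduction modulo $p$ provides. For instance, if $p=2$ and $\mu=(5,3,1)$,
a $20$-dimensional module of $\Al_9$ induces irreducibly to $\Al_{10}$. If $p=3$
and $\mu=(4,2,1)$, a $6$-dimensional spin module of $\tA_7$ induces irreducibly
to $\tA_8$. See also Corollaries~\ref{cor:two} and~\ref{cor:odd}.

The proof in \cite{NN} rests on the shifted Littlewood--Richardson rule, which
is not available in positive characteristic. We work in the group algebra
instead. In Section~\ref{sec:red} we use the class sum of the $3$-cycles to
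remove most transitive subgroups. This refines the Mackey argument of
\cite{DM1,DM2,NN,HHM}. Section~\ref{sec:comb} collects the facts on partitions
and branching that we need. In Section~\ref{sec:main} we give an irreducibility
criterion for induction from the point stabilizer in terms of a Jucys--Murphy
element, and we treat the other intransitive subgroups and $\Sy_m\wr\Sy_2$.
Branching rules enter only to translate the criterion into partitions. The
partitions that arise are familiar from the study of irreducible restrictions
\cite{JS,BO,BK,Ph,KMT}. Section~\ref{sec:min} deals with $n\le9$, where our
results for $\tA_n$ overlap with \cite{HHM}, and completes the proofs. Character
tables are used only for these degrees.

\section{Reductions}\label{sec:red}

We use left modules and compose permutations from right to left. In an induced
module we identify $W$ with $1\otimes W$.

\begin{lemma}\label{lem:basic}
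Let $H$ be a proper subgroup of a finite group $G$, and suppose that $V=W\up G$
is irreducible.
\begin{itemize}
\item[(a)] If $W'$ is an $FH$-module and $V'$ is an irreducible $FG$-module with
$\dim W'=\dim W$ and $\dim V'=\dim V$, then $\dim\Hom_H(W',V')\le1$.
\item[(b)] If $C$ is a union of conjugacy classes of $G$ and
$g\in G\setminus H$, then $\sum_{x\in C\cap gH}g^{-1}x$ annihilates $W$. In
particular $|C\cap gH|\neq1$.
\item[(c)] $W$ is not the restriction of an $FG$-module.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Hom_H(W',V')\cong\Hom_G(W'\up G,V')$. Every non-zero element of
the latter space is an isomorphism, so Schur's lemma applies.

(b) The sum of the elements of $C$ acts on $V$ as a scalar. So for $w\in W$ the
component of $\sum_{x\in C}xw$ in $gW$ is zero.

(c) Otherwise there would be a non-zero $FG$-homomorphism $V\to W$.
\end{proof}

From now on $G$ is $\tS_n$ or $\tA_n$. Let $\sigma(g)\in\{0,1\}$ be the parity
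of $\theta(g)$. We use Schur's lifts $t_{ij}$ of the transpositions $(i,j)$,
see \cite{Schur}. In the Clifford algebra with $e_i^2=-1=z$ they are the
elements $(e_i-e_j)/\sqrt2$. They satisfy
\begin{equation}\label{eq:t}
 t_{ji}=zt_{ij},\qquad t_{ij}^2=z,\qquad
 gt_{ij}g^{-1}=z^{\sigma(g)}t_{g(i)g(j)}\quad(g\in\tS_n),
\end{equation}
and $t_{ij}t_{kj}$ has order three if $i,j,k$ are distinct.

On an irreducible module, $z$ acts as a scalar $\zeta=\pm1$. Hence every block
stabilizer contains $z$. For the rest of this section, $H$ is a proper subgroup
of $G$ and $V=W\up G$ is irreducible. For a $3$-cycle $c$, let $\tilde c$ be its
unique lift of order three, and let $[c]$ be the set of $3$-cycles in the coset
$c\,\theta(H)$.

\begin{lemma}\label{lem:three}
Let $c\notin\theta(H)$ be a $3$-cycle. The elements $\tilde c^{-1}\tilde d$ of
$H$, for $d\in[c]$, have sum zero on $W$, and they do not all act trivially on
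$W$. In particular, $[c]$ is neither a singleton nor a pair of disjoint
$3$-cycles.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:basic}(b). Suppose that all these elements act
trivially, and put $K=H\cap\tilde cH\tilde c^{-1}$. For $x\in K$ we have
$x\tilde cx^{-1}\in\tilde cH$. So $x\tilde cx^{-1}=\tilde d$ with $d\in[c]$, and
$x\tilde cx^{-1}w=\tilde cw$ for all $w\in W$. Therefore
\[
 w\mapsto\sum_{h\in H/K}h\tilde ch^{-1}w
\]
is a well-defined $FH$-homomorphism $W\to V$. Its summands lie in distinct
subspaces $h\tilde cW\ne W$, so it is not a multiple of the inclusion. This
contradicts Lemma~\ref{lem:basic}(a).

Finally, let $[c]=\{c,d\}$ with $c$ and $d$ disjoint. Then
$\tilde c^{-1}\tilde d$ has order three and acts as $-1$. So it acts trivially,
which we have just excluded.
\end{proof}

\begin{lemma}\label{lem:wreath}
The group $\theta(H)$ preserves no partition of $\{1,\dots,n\}$ into $b\ge3$
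blocks of equal size $a\ge2$.
\end{lemma}

\begin{proof}
By transitivity of induction we may assume that $H$ is the full stabilizer of
such a partition $P$. Let $c=(i,j,k)$ with $i,j,k$ in three different blocks. A
$3$-cycle $d$ with $dP=cP$ moves exactly one point of each of these blocks.

If $a\ge3$, each new block of $cP$ consists of $a-1\ge2$ points of one old block
and a single point of another. This determines $d$, so $[c]=\{c\}$.

Let $a=2$, with blocks $\{i,i'\}$, $\{j,j'\}$, $\{k,k'\}$. The new blocks are
$\{j,i'\}$, $\{k,j'\}$, $\{i,k'\}$, and $d$ moves one point of each of them.
Hence $[c]=\{c,(i',k',j')\}$. Both cases contradict Lemma~\ref{lem:three}.
\end{proof}

\begin{lemma}\label{lem:prim}
If $\theta(H)$ is primitive and does not contain $\Al_n$, then $n\le9$.
\end{lemma}

\begin{proof}
Let $n\ge10$. By theorems of Jordan \cite[\S3.3]{DiMo}, the group $\theta(H)$
contains no $3$-cycle, no $5$-cycle and no double transposition. If $c\ne d$ are
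$3$-cycles whose supports meet, then $c^{-1}d$ is of one of these three types.
So by Lemma~\ref{lem:three}, every set $[c]$ consists of at least three pairwise
disjoint $3$-cycles. We claim:
\begin{itemize}
\item[$(*)$] If $x\in\theta(H)$ is a product of two disjoint $3$-cycles and
commutes with a $3$-cycle $c$, then $x$ commutes with every $d\in[c]$.
\end{itemize}
Indeed, $xdx^{-1}\in[c]$, so $xdx^{-1}$ is equal to $d$ or disjoint from it. In
the second case $x$ moves all three points of the support of $d$. Two of them
lie in the same cycle of $x$, and then $x$ maps one of these to the other. This
is a contradiction, and $(*)$ follows.

Take three $3$-cycles $c_1,c_2,c_3$ in the same coset and a point $k$ fixed by
all of them. Let $c=(i,j,k)$, where $i$ and $j$ are moved by $c_1$, and let
$d\in[c]\setminus\{c\}$. The element $c_2^{-1}c_3$ commutes with $c$, and hence
with $d$ by $(*)$. So $d$ is a power of $c_2$ or of $c_3$, or is disjoint from
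both. In each case $d$ commutes with $c_2$. Thus $c^{-1}d$ commutes with $c_2$,
and by $(*)$ it commutes with $c_1$. But $c^{-1}d$ maps $i$ to $k$, so it does
not preserve the support of $c_1$.
\end{proof}

\section{Combinatorics}\label{sec:comb}

We recall the facts needed to label our modules. All modules $D^\mu$ are
self-dual \cite[11.5]{James}. If $\mu$ is splitting, then $D^\mu\dn{\Al_k}$ is
the sum of two non-isomorphic conjugate irreducible modules. For $p>2$ the
splitting partitions are the fixed points of the Mullineux map \cite{FK}, and
for $p=0$ they are the self-conjugate partitions. For $p=2$, by Benson
\cite{Ben}, $\mu$ is splitting if and only if
\begin{equation}\label{eq:benson}
 \mu_{2j-1}-\mu_{2j}\in\{1,2\}\quad\text{and}\quad
 \mu_{2j-1}+\mu_{2j}\not\equiv2\pmod4\qquad\text{whenever }\mu_{2j-1}>0.
\end{equation}

\begin{theorem}[\cite{JS,K94,Ford}]\label{thm:JS}
The module $D^\mu\dn{\Sy_{k-1}}$ is irreducible if and only if $\mu$ is a
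Jantzen--Seitz partition.
\end{theorem}

For spin modules we refer to \cite[Chapter~22]{Kbook} and to the summary in
\cite[\S2]{KT}. If $\mu$ is even, then $\Dsp\mu$ is irreducible as an ordinary
module, and its restriction to $\tA_k$ is the sum of two non-isomorphic
conjugate irreducible modules. If $\mu$ is odd, then
$\Dsp\mu\cong W\oplus(W\otimes\sgn)$ with $W\not\cong W\otimes\sgn$, and
$W\dn{\tA_k}$ is irreducible. All irreducible spin modules of $\tS_k$ and
$\tA_k$ arise in this way. Endomorphisms below are those of ordinary modules, so
$\End(\Dsp\mu)$ has dimension $1$ for even $\mu$ and $2$ for odd $\mu$.

Let
\[
 X_k=\sum_{i<k}t_{ik}
\]
be the Jucys--Murphy element. By \eqref{eq:t} we have
$gX_kg^{-1}=z^{\sigma(g)}X_k$ for $g\in\tS_{k-1}$. For $D=\Dsp\mu$, let $e_0D$
be the generalized kernel of $X_k$ on $D$. It is a supermodule for $\tS_{k-1}$.

\begin{theorem}[Brundan--Kleshchev, Phillips]\label{thm:BK}
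Let $D=\Dsp\mu$.
\begin{itemize}
\item[(a)] If $e_0D\ne0$, then the head and the socle of this supermodule are
both isomorphic to $\Dsp\nu$, for some $\nu$ of the same parity as $\mu$.
\item[(b)] The supermodule $D\dn{\tS_{k-1}}$ is irreducible and equal to $e_0D$
if and only if $\mu$ is a $p$-staircase.
\end{itemize}
\end{theorem}

Part (a) is contained in the branching rule \cite{BK},
\cite[Theorem~22.3.4]{Kbook}. By the same rule, the condition on $D$ in (b) says
that $\mu$ has just one normal node and that this node has content $0$. By
\cite[Lemma~3.8]{Ph}, this holds if and only if $\mu_h=1$ and the columns
$\mu_r$ and $\mu_{r+1}+1$ have equal content for all $r<h$. Two columns $s$ and
$s'$ have equal content exactly when $s\equiv s'$ or $s\equiv1-s'\pmod p$. This
gives the definition of a $p$-staircase.

\begin{lemma}\label{lem:labels}
Let $\mu$ be a partition of $k$, and let $D$ be either $D^\mu$ with $\mu$
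splitting, or $\Dsp\mu$. Then $\mu$ is a Jantzen--Seitz partition, respectively
a $p$-staircase, if and only if
\[
 X_kD=0\quad\text{and}\quad\dim\End_{\tS_{k-1}}(D)=\dim\End_{\tS_k}(D).
\]
\end{lemma}

\begin{proof}
Let $D=D^\mu$. If $D\dn{\Sy_{k-1}}$ is irreducible, then $X_k$ acts as a scalar.
It also maps each constituent of $D\dn{\Al_k}$ into the other one, so this
scalar is zero. If $D\dn{\Sy_{k-1}}$ is reducible, then by self-duality some
irreducible quotient of it is isomorphic to a submodule. This gives a non-scalar
endomorphism. Now apply Theorem~\ref{thm:JS}.

Let $D=\Dsp\mu$. If $\mu$ is a $p$-staircase, then $X_k$ is nilpotent on $D$. Its
kernel is a non-zero graded $F\tS_{k-1}$-submodule, so it equals $D$ by
Theorem~\ref{thm:BK}(b). The two dimensions agree by Theorem~\ref{thm:BK}(a).
Conversely, let $X_kD=0$, so that $D=e_0D$, and suppose that this supermodule is
reducible. The maps from its head to its socle give a space of non-invertible
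endomorphisms of dimension $\dim\End(\Dsp\nu)=\dim\End_{\tS_k}(D)$. Together
with the identity they span a space of larger dimension.
\end{proof}

\section{The Symmetric and Alternating Groups}\label{sec:main}

In this section $W$ is an irreducible $FH$-module on which $z$ acts as $\zeta$.
We put $V=W\up G$ and $\hat V=W\up{\tS_n}$. Let $V'=V$ if $G=\tS_n$, and let
$V'=t_{12}V$ if $G=\tA_n$, so that in the second case $\hat V=V\oplus V'$. In
both cases the odd elements of $\tS_n$ map $V$ to $V'$ and $V'$ to $V$. If $V$
is irreducible, then so is $V'$.

\subsection{Modules Induced from the Point Stabilizer}

Let $H=G\cap\tS_{n-1}$ and $\hat W=W\up{\tS_{n-1}}$. If $G=\tA_n$, let $W^a$ be
the conjugate of $W$ under an odd element of $\tS_{n-1}$. If $G=\tS_n$, let
$W^a$ be $W\otimes\sgn$ for a spin module and $W$ otherwise.

\begin{proposition}\label{prop:point}
The module $V$ is irreducible if and only if
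\[
 (1)\ \ X_{n-1}\hat W=0,\qquad(2)\ \ W\not\cong W^a,\qquad(3)\ \ p\nmid n-1.
\]
In this case $W^a\up G\cong V$, the $FH$-module $X_n^2V$ is isomorphic to
$W\oplus W^a$, and $W$ is primitive. If $G=\tA_n$, then also $V\cong V'$.
\end{proposition}

\begin{proof}
Write $\hat V=\hat V_1\oplus\dots\oplus\hat V_n$, where $\hat V_n=\hat W$ and
$g\hat V_i=\hat V_{g(i)}$. Put $V_i=V\cap\hat V_i$ and $V_i'=V'\cap\hat V_i$, so
that $V_n=W$. Let $X=X_n$. For $v\in\hat V_n$ the summands $t_{in}v$ of $Xv$ lie
in different spaces $\hat V_i$. Hence $X$ is injective on $\hat V_n$, and
\[
 U=XV_n'\subseteq V_1\oplus\dots\oplus V_{n-1}
\]
is an $FH$-submodule isomorphic to $W^a$.

Assume (1). By conjugation, $\sum_{k\ne i,j}t_{kj}$ annihilates $\hat V_i$
whenever $i\neq j$. Taking $j=n$ we obtain
\begin{equation}\label{eq:X1}
 Xv=t_{in}v\in\hat V_n\qquad(v\in\hat V_i,\ i<n),
\end{equation}
and therefore
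\begin{equation}\label{eq:X2}
 X^2v=\sum_{i<n}t_{in}^2v=\zeta(n-1)v\qquad(v\in\hat V_n).
\end{equation}
By \eqref{eq:X1} we have $X^2V_i\subseteq U$ for $i<n$.

Assume (2) and (3) as well. There is an element $e\in FH$ which acts as $1$ on
$W$ and as $0$ on $W^a$. Then $eX^2\in FG$ acts on $V$ as a non-zero multiple of
the projection onto $V_n$. Its conjugates give the projections onto all $V_i$. A
non-zero submodule of $V$ thus meets some $V_i$ non-trivially. It then contains
$V_i$, and so equals $V$. Hence $V$ is irreducible.

Conversely, let $V$ be irreducible and let $j<n$. The $3$-cycles mapping $n$ to
$j$ form one of the sets $[c]$, and their lifts of order three are the elements
$t_{nj}t_{kj}$ with $k\ne j,n$. By Lemma~\ref{lem:three},
\begin{equation}\label{eq:X3}
 \sum_{k\ne j,n}t_{kj}w=0\qquad(j<n,\ w\in W).
\end{equation}
Conjugation by $\tS_{n-1}$ permutes these sums up to sign, so they annihilate
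$\hat W$. This gives (1). Since $W$ and $U$ are distinct submodules of $V\dn H$,
Lemma~\ref{lem:basic}(a) gives (2).

For (3), define a linear map $\xi$ on $\hat V$ by
$\xi v=\sum_{k\ne i}t_{ki}v$ for $v\in\hat V_i$. By \eqref{eq:t} we have
$\xi g=\zeta^{\sigma(g)}g\xi$ for all $g\in\tS_n$. The maps $V\to V'$ and
$V'\to V$ given by $\xi$ are non-zero, and their kernels are submodules. So both
maps are bijective. For $v\in\hat V_n$, equation \eqref{eq:X2} yields
\[
 \xi^2v=\sum_{i<n}\xi t_{in}v=\zeta\sum_{i<n}t_{in}\xi v=\zeta X^2v=(n-1)v .
\]
This proves (3). If $G=\tA_n$, then $\xi$ is an isomorphism $V\cong V'$. The
embedding $W^a\cong U\subseteq V$ shows that $W^a\up G\cong V$. Equations
\eqref{eq:X1} and \eqref{eq:X2} show that $X^2V=W\oplus U$.

Finally, suppose that $W$ is induced from a module $W_0$ of a proper subgroup
$L$ of $H$. Apply \eqref{eq:X3} to $0\neq w\in W_0$. It shows that for all
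distinct $j,k<n$ the coset $t_{kj}L$ contains a second element $t_{lj}$. So any
two points of $\{1,\dots,n-1\}$ are moved by a common $3$-cycle in $\theta(L)$,
and these $3$-cycles generate $\Al_{n-1}$. Hence $G=\tS_n$ and $L=\tA_{n-1}$.
But then $W\cong W\otimes\sgn$, contrary to (2).
\end{proof}

\begin{corollary}\label{cor:point}
The module $V$ is irreducible if and only if $W$ is as in
Theorem~\ref{thm:S}(ii) or Theorem~\ref{thm:A}(i),(ii).
\end{corollary}

\begin{proof}
Condition (2) holds in exactly the following two cases.
\begin{itemize}
\item $G=\tA_n$, and $D=\hat W$ is $D^\mu$ with $\mu$ splitting or $\Dsp\mu$
with $\mu$ even.
\item $G=\tS_n$, and $D=W\oplus W^a$ is $\Dsp\mu$ with $\mu$ odd.
\end{itemize}
In both cases (1) says that $X_{n-1}D=0$. So the stated conditions are
sufficient, by Lemma~\ref{lem:labels}.

Let $V$ be irreducible, and put $d=\dim\End_{\tS_{n-1}}(D)$. In the first case
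$d=1$, and the endomorphism ring of $D\up{\tS_n}$ has dimension
$\dim\Hom_G(V,V\oplus V')=2$. In the second case $d=2$ and
$D\up{\tS_n}\cong V\oplus V$. So this ring always has dimension $2d$.
Conjugation by $t_{n-1,n}$ multiplies the odd elements of $\tS_{n-2}$ by $z$,
which does not change the isomorphism type of $D\dn{\tS_{n-2}}$. Mackey's
theorem now gives $2d=d+\dim\End_{\tS_{n-2}}(D)$, and Lemma~\ref{lem:labels}
applies.
\end{proof}

By the branching rules \cite[Chapters~11 and~22]{Kbook}, the label of $V$ is
obtained from $\mu$ by adding a cogood node. We shall not need this.

\subsection{Modules Induced from the Stabilizer of Two Subsets}

Let $\{1,\dots,n\}$ be the disjoint union of sets $A$ and $B$ with
$|A|,|B|\ge2$. In the \emph{intransitive case}, $H$ is the stabilizer of $A$ in
$G$. In the \emph{wreath case}, $|A|=|B|=m$ and $H$ is the stabilizer of
$\{A,B\}$. The letters $a,a'$ denote distinct points of $A$, and $b,b'$ denote
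distinct points of $B$.

We shall use the following remark. Suppose that each of two permutations moves
at most $j$ points of $A$ into $B$, where $m>2j$. Then they have the same image
of $\{A,B\}$ only if they have the same image of $A$.

\begin{lemma}\label{lem:spin}
Let $W$ be a spin module. In the intransitive case, and in the wreath case with
$m\ge5$, the module $V$ is reducible.
\end{lemma}

\begin{proof}
We compute with $z=-1$. For distinct $i,j,k,l$, the element
$u(i,j,k,l)=t_{ij}t_{jk}t_{kl}$ is a lift of the cycle $(i,j,k,l)$. Conjugating
it by itself and using \eqref{eq:t}, we find
\begin{equation}\label{eq:u}
 u(i,j,k,l)=-u(j,k,l,i).
\end{equation}
Put
\[
 Y_1=\sum_{a,b}t_{ab},\qquad Y_2=\sum_{a,a',b,b'}u(a,b,a',b').
\]
Define a linear character $\chi$ of $H$ by $\chi(h)=\sgn(h)$ if $h$ fixes $A$,
and $\chi(h)=-\sgn(h)$ if $h$ interchanges $A$ and $B$. By \eqref{eq:t} and
\eqref{eq:u} we have $hY_ih^{-1}=\chi(h)Y_i$ for $h\in H$ and $i=1,2$. Both
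$Y_i$ are odd, so the maps $w\mapsto Y_iw$ lie in $\Hom_H(\chi\otimes W,V')$. By
Lemma~\ref{lem:basic}(a) it suffices to show that they are linearly independent.

The space $\hat V$ is a direct sum of subspaces indexed by the images of $A$,
respectively of $\{A,B\}$. Let $0\ne w\in W$. By the remark above, $Y_1w$ and
$Y_2w$ have no non-zero component in common, and $Y_1w\neq0$. By \eqref{eq:u},
the component of $Y_2w$ at the set $(A\setminus\{a,a'\})\cup\{b,b'\}$ is
$2(u+u')w$, where $u=u(a,b,a',b')$ and $u'=u(a,b',a',b)$. The element
$y=u^{-1}u'$ is a lift of $(a,a')(b,b')$, so $y^2=-1$ and $(1-y)(1+y)=2$. Since
$p\ne2$, we get $2u(1+y)w\ne0$.
\end{proof}

\begin{lemma}\label{lem:nonspin}
Let $z$ act trivially on $W$.
\begin{itemize}
\item[(a)] If $G=\tS_n$, then $V$ is reducible.
\item[(b)] Let $G=\tA_n$, and let $m\ge5$ in the wreath case. If $V$ is
irreducible, then $(H,W,V)$ is as in Theorem~\ref{thm:A}(iii).
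\item[(c)] For every $m\ge3$, the modules $W$ of Theorem~\ref{thm:A}(iii) induce
to the irreducible $F\Al_n$-module $\Lambda^{m-1}S$.
\end{itemize}
\end{lemma}

\begin{proof}
We pass to the images of $G$ and $H$ in $\Sy_n$. The coset $(a,b)H$ contains
just one transposition. So (a) follows from Lemma~\ref{lem:basic}(b).

Let $G=\Al_n$, and let $H_0$ be the stabilizer of $A$. For $h\in H_0$, let
$\psi(h)$ be the sign of the permutation induced on $A$. Then
$\psi\up{G}\cong\Lambda^{|A|}F^n$. This module has the submodule
$\Lambda^{|A|}S$ with quotient $\Lambda^{|A|-1}S$, so it is reducible.

Let $V$ be irreducible, as in (b). The coset $(a,b)(a',b')H$ contains exactly
two double transpositions, the second being $(a,b')(a',b)$. By
Lemma~\ref{lem:basic}(b), the element $(a,a')(b,b')$ acts on $W$ as $-1$. These
elements generate $H_0$, so $H_0$ acts on $W$ by $\psi$. This excludes the
intransitive case. In the wreath case $|H:H_0|=2$, so $W$ is a linear character
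extending $\psi$. If $p=2$, then $W$ is trivial, contrary to
Lemma~\ref{lem:basic}(c).

It remains to consider the wreath case for $p\ne2$ and $m\geq3$. Here $\psi$ has
two extensions $W^\pm$ to $H$, and
\[
 W^+\up G\oplus W^-\up G\cong\Lambda^mF^n .
\]
The four modules $W^\pm\up G$, $\Lambda^mS$ and $\Lambda^{m-1}S$ all have
dimension $\binom{2m-1}{m}$. If $p\mid n$, then $S$ has a trivial submodule, and
$\Lambda^mS$ and $\Lambda^{m-1}S$ are both reducible. Hence so are $W^\pm\up G$.
If $p\nmid n$, then $\Lambda^mS$ and $\Lambda^{m-1}S$ are non-isomorphic
irreducible $F\Sy_n$-modules, by a theorem of Peel \cite[24.1]{James}. As $S$ is
self-dual with determinant $\sgn$, we have
$\Lambda^mS\cong\Lambda^{m-1}S\otimes\sgn$. So the two restrictions to $\Al_n$
are irreducible and isomorphic. This proves (b) and (c).
\end{proof}

\section{The Minimal Triples}\label{sec:min}

\subsection{The Degrees $n\le9$}

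We take the maximal subgroups and the ordinary characters from \cite{ATLAS}, and
the Brauer characters from \cite{ModAtl}. In every characteristic, the dimension
of an irreducible module is at most the largest ordinary degree, which is as
follows.
\[
\begin{array}{c|rrrrr}
n&5&6&7&8&9\\ \hline
\tA_n&6&10&36&70&224\\
\tS_n&6&20&36&112&336
\end{array}
\]

\begin{proposition}\label{prop:small}
Let $n\le9$, and let $M$ be a maximal subgroup of $G$. Suppose that either
$\theta(M)$ is primitive and does not contain $\Al_n$, or $n\in\{6,8\}$ and
$M=G\cap\tS_{n:2}$. Consider the minimal triples $(H,W,V)$ with $H$ contained in
such a subgroup $M$, and with $H\not\le\tA_n$ if $G=\tS_n$. These are the
triples in lines $1$--$8$ of Table~\ref{tab} and those of
Theorem~\ref{thm:A}(iii) for $n=6,8$.
\end{proposition}

\begin{proof}
Put $U=W\up M$. The bounds above exclude $7{:}6<\Sy_7$ and $\PGL_2(7)<\Sy_8$,
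both of index $120$, and the affine groups of degree $9$, of index $840$.

Suppose that $U$ is the reduction of an ordinary module $U_0$, as is the case if
$U$ is linear. Then $V$ can only be irreducible if $U_0\up G$ is irreducible.
This condition is sufficient if $U_0\up G$ has $p$-defect zero, and in
particular if $p\nmid|G|$. Recall also that an ordinary linear character
$\alpha$ of a Borel subgroup of $\SL_2(q)$ or $\PGL_2(q)$, with $q\in\{5,9\}$,
induces irreducibly if and only if $\alpha^2\ne1$.

\emph{Degree $5$.} Here $|G:M|=6$, so $U$ is linear. In $\tA_5\cong\SL_2(5)$ and
in $\Sy_5\cong\PGL_2(5)$ the subgroup is a Borel subgroup $5{:}4$, and $U_0$
must have order four. The linear spin characters of $M=5{:}8<\tS_5$ are those of
order eight. They restrict to characters of order four of $M\cap\tA_5$, so they
induce irreducibly. Characters of degree $6$ have $3$-defect zero, and there are
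no irreducible modules of dimension $6$ for $p=2,5$. We obtain lines 1, 7 and~8.

\emph{Degree $6$.} First let $\theta(M)$ be $L_2(5)$ or $\PGL_2(5)$, of index
$6$. Linear characters of $M$ extend to $G$, so $U$ is not linear, by
Lemma~\ref{lem:basic}(c). Hence $G=\tS_6$ and $\dim U\in\{2,3\}$, which forces
$p=5$. But for $p=5$ the group $\tS_6$ has no irreducible module of dimension
$12$ or $18$.

Next let $M=\tA_{6:2}=3^2{:}8$, a Borel subgroup of index $10$ in
$\tA_6\cong\SL_2(9)$. Then $U$ is linear, of order four or eight. Characters of
degree $10$ have $5$-defect zero, and there are no irreducible modules of
dimension $10$ for $p=2,3$. We obtain Theorem~\ref{thm:A}(iii) and line~2.

Finally let $M=\tS_{6:2}$. By Lemma~\ref{lem:nonspin}(a), $U$ is a spin module.
As $z\in M'$, we have $\dim U=2$. The group $3^2{:}8$ has no irreducible module
of dimension two, so $U$ is induced from a linear character of it. Thus $U$ is
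imprimitive, and therefore $|M:H|=2$ and $W$ is linear. Let $A=\{1,2,3\}$ be a
block. The two subgroups of index two in $M$ other than $3^2{:}8$ contain a lift
of $(1,2)(4,5)$, together with a lift of $(1,2)$ or of $(1,4)(2,5)(3,6)$. In
both cases the commutator of the two lifts is $z$. Hence
$H=3^2{:}8\le\tA_6$, which is excluded by hypothesis.

\emph{Degree $7$.} Here $G=\tA_7$ and $M\cong\SL_2(7)$ has index $15$, so
$\dim U\le2$. As $U$ is non-trivial, we have $p=7$ and $\dim V=30$. There is no
such irreducible module.

\emph{Degree $8$.} The index of $M$ is $15$ or $35$. All ordinary spin degrees
of $\tA_8$ and $\tS_8$ are divisible by $8$. The same then holds for the Brauer
degrees, which are integral combinations of them. So a spin module $V$ would
have dimension at least $120$, which is too large. By
Lemma~\ref{lem:nonspin}(a) we may now work in $\Al_8\cong\GL_4(2)$. There $M$
becomes a maximal parabolic subgroup $2^3{:}L_3(2)$ or
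$2^4{:}(\Sy_3\times\Sy_3)$. For $p=2$, no Brauer degree is divisible by $15$ or
$35$.

Let $p\neq2$. We have $\dim U\le4$ in the first case and $\dim U\le2$ in the
second. The orbits of $M$ on the non-trivial characters of $O_2(M)$ have length
at least six, so $O_2(M)$ acts trivially on $U$. Hence $U$ is a module for the
Levi factor, and it lifts to characteristic zero. By \cite{Green}, a
Harish-Chandra induced character of $\GL_4(2)$ is irreducible if and only if the
cuspidal supports of its two factors are disjoint.

For $L_3(2)$ this leaves the cuspidal characters of degree $3$. The induced
characters of degree $45$ have defect zero for $p=3,5$ and remain irreducible
for $p=7$. The module $U$ is primitive, since $M$ has no subgroup of index
three. This is line~3.

For $\Sy_3\times\Sy_3$, exactly one factor of $U_0$ must be the cuspidal
character $\sgn$. If the other factor is trivial, we get two linear characters.
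By Lemma~\ref{lem:nonspin}(c) these are the ones in Theorem~\ref{thm:A}(iii).
Otherwise the other factor has degree two and $p\neq3$. The induced character
has degree $70$, and it has defect zero for $p=5,7$. The module $U$ is induced
from exactly one subgroup of index two, of shape $2^4{:}(3\times\Sy_3)$, namely
from its linear characters of order six. This is line~4.

\emph{Degree $9$.} Here $G=\tA_9$ and $M=2\times L_2(8){:}3$ has index $120$, so
$U$ is linear. The group $\theta(M)$ contains no $3$-cycle, $5$-cycle or double
transposition. Hence the non-trivial elements $\tilde c^{-1}\tilde d$ in
Lemma~\ref{lem:three} have order three. By that lemma, $U$ has order three or
six, and $p\neq3$. The ordinary characters of order six induce irreducibly
\cite[Section~2]{NN}. Those of order three induce to the character of $\Al_9$
with the values
\[
 120,\ 8,\ 3,\ -3,\ -1,\ 1\quad\text{on the cycle types}\quad
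 1^9,\ 2^41,\ 3^3,\ 3^21^3,\ 6\,2\,1,\ 7\,1^2
\]
and zero elsewhere. This character has norm one. Characters of degree $120$ have
$5$-defect zero, and there are no irreducible modules of this dimension for
$p=2,7$. We obtain lines 5 and~6.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(H,W,V)$ be a minimal triple of $\tA_n$, let $M$ be a maximal subgroup
containing $H$, and put $U=W\up M$. The group $\theta(M)$ is primitive, or it is
the stabilizer of a subset or of a partition into blocks of equal size. By
Lemmas~\ref{lem:wreath} and~\ref{lem:prim}, either $M$ is as in
Proposition~\ref{prop:small}, or $M$ is a point stabilizer, or $M$ is as in
Lemmas~\ref{lem:spin} and~\ref{lem:nonspin}(b).

In the first case we get (iii) or (iv). In the second case, $U$ is as in (i) or
(ii) by Corollary~\ref{cor:point}, and it is primitive by
Proposition~\ref{prop:point}. In the third case $U$ is as in (iii), and so it is
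linear. In the last two cases it follows that $H=M$. The same results, together
with Lemma~\ref{lem:nonspin}(c), show that all listed triples are minimal
triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Consider first the minimal triples with $H\not\le\tA_n$. The argument just
given, with Lemma~\ref{lem:nonspin}(a) in place of (b), shows that these are the
triples in (ii) and in lines 7 and~8.

Now let $H\le\tA_n$, and put $U=W\up{\tA_n}$. By Clifford theory, $V$ is
irreducible if and only if $U$ is irreducible and not isomorphic to its
$\tS_n$-conjugate. Either $H=\tA_n$, or $(H,W,U)$ is a minimal triple of
$\tA_n$. So we must find the modules in Theorem~\ref{thm:A} which are not
isomorphic to their conjugates.

The modules in parts (i) and (ii) are invariant by
Proposition~\ref{prop:point}, and those in part (iii) extend to $\Sy_n$. In
lines 1, 4 and 5 the module is the reduction of the only ordinary irreducible
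module of its dimension, so it is invariant. In each of lines 2, 3 and 6 there
are two ordinary characters, and $\tS_n$ interchanges them. They have defect
zero in all permitted characteristics, and so remain distinct, except in line 3
for $p=7$. There they have the same reduction, because they differ only on
elements of order seven. This gives part (i) and lines 9--11.
\end{proof}

We end with three consequences.

\begin{corollary}
An irreducible module of $\tS_n$ or $\tA_n$ of dimension greater than one is
monomial if and only if it is one of the following:
\begin{itemize}
\item[(i)] the $F\Al_n$-module $\Lambda^{m-1}S$, where $n=2m$ and $p\nmid n$;
\item[(ii)] the $5$-dimensional irreducible $F\Al_5$-module, where $p\neq2,3$;
\item[(iii)] a module in Table~\ref{tab}, outside lines $3$ and $10$.
\end{itemize}
\end{corollary}

\begin{proof}
We look for the minimal triples with $W$ linear. The group $\tA_k$ is perfect
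for $k\ge5$, and neither $\tA_k$ nor $\tS_k$ has a linear spin character for
$k\ge4$. Apart from (i) and (iii), this leaves the characters of order three of
$\Al_4$. They exist for $p\ne3$ and belong to $\mu=(2,2)$ if also $p\neq2$. The
case $p=2$ is excluded because $p\nmid n-1$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $p=2$. If $n\not\equiv2\pmod4$, then every irreducible $F\Al_n$-module is
primitive. If $n=4k+2$, then the number of imprimitive irreducible
$F\Al_n$-modules is the number of partitions of $k$ into parts congruent to
$\pm2$ modulo $5$.
\end{corollary}

\begin{proof}
Only Theorem~\ref{thm:A}(i) applies, so $n-1$ is odd. A $2$-regular partition is
Jantzen--Seitz exactly when all its parts have the same parity. By
\eqref{eq:benson}, the admissible partitions are therefore
\[
 \mu=(2c_1+1,\,2c_1-1,\dots,2c_r+1,\,2c_r-1,\,1),\qquad
 c_j-c_{j+1}\ge2,\quad c_r\ge2,
\]
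where $n=4(c_1+\dots+c_r)+2$. By Proposition~\ref{prop:point}, both constituents
of $D^\mu\dn{\Al_{n-1}}$ induce to the same module $V$, and $V$ determines
$\mu$. The second Rogers--Ramanujan identity now gives the count.
\end{proof}

In characteristic zero, a spin module can be induced irreducibly from the point
stabilizer only if $n-1$ is a triangular number. In odd characteristic such
modules occur for a set of degrees of positive density.

\begin{corollary}\label{cor:odd}
Let $p>2$ and $n\ge p^2$. Some irreducible spin module of $\tS_n$ or $\tA_n$ is
induced from the point stabilizer if and only if $n\not\equiv1\pmod p$ and
$8n-7$ is a square, possibly zero, modulo $p$.
\end{corollary}

\begin{proof}
By induction on the number of parts, a $p$-staircase $\mu$ of $n-1$ satisfies
$n-1\equiv\mu_1(\mu_1+1)/2\pmod p$. Hence $8n-7\equiv(2\mu_1+1)^2$, and the
conditions are necessary by Corollary~\ref{cor:point}. If they hold, then
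$n-1\equiv i(i+1)/2\pmod p$ for some $i$ with $1\le i\le(p-1)/2$. As
$n\ge p^2$, we can write $n-1=(i+c+1)p+i(i+1)/2$ with $c\ge0$. Then
$(p+i,\dots,p+1,p^c,p-1,1)$ is a $p$-staircase of $n-1$.
\end{proof}

\end{document}
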